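\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\PF}{\noindent{\bf Proof:~~}}
\newcommand{\QED}{\hfill$\blacksquare$\medskip}
\newcommand{\Stated}[2]{\medskip\noindent{\bf #1}:~~{\sl #2}\medskip}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\PT}{\mathsf{PT}}
\newcommand{\PVo}{\mathrm{PV}^\omega}
\newcommand{\IT}{\mathsf{IT}}
\newcommand{\Rec}{\mathrm{Rec}}
\newcommand{\Path}{\mathrm{Path}}
\newcommand{\Done}{\mathrm{Done}}
\newcommand{\eps}{\varepsilon}
\newcommand{\monus}{\mathbin{\dot{-}}}
\newcommand{\dfd}{\mathord{\downarrow}}
\newcommand{\pr}{\mathsf{p}}

\title{Classical Logic and Feasibility in Higher Types:\\
a Counterexample to Strahm's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

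\begin{document}
\maketitle

\begin{abstract}
The basic feasible functionals are the standard analogue of polynomial time
at type 2, and Cook and Urquhart (\cite{CU}) extended them to all finite
types. Strahm (\cite{St03,St04}) showed that all of them are provably total
in his applicative theory $\PT$, and that at type 2 no other functionals are.
For the intuitionistic version of $\PT$ the converse holds in all finite
types, by work of Cantini (\cite{Ca}), and Strahm (\cite{St10}) conjectured
that the same is true of the classical theory. In this paper we refute this
conjecture. We give a functional of type 3 which is provably total in $\PT$,
in both the intensional and the extensional sense, and which differs from
every basic feasible functional already on basic feasible arguments. We also
show that with total application, or with extensionality of operations, the
theory proves the totality of a type 3 functional which is not even definable
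in G\"odel's $T$.

The counterexample has a parallel in the idea of Ignjatovic and Sharma (\cite{IS}) of
replacing the non-feasible norm of a function by witnessing points. A
classical proof can obtain a long chain of such points from the law of
excluded middle, whereas a term needs one more nested call for each of them.
No assumption from complexity theory is used.
\end{abstract}

\section{Introduction}

\subsection{Recursion Theory of Feasible Functionals of Finite Type}

In \cite{CU} Cook and Urquhart carried Cobham's definition of polynomial time
(\cite{Cob}) over to all finite types. We recall their definition in a version
for binary words. Let $\WW=\{0,1\}^*$, with empty word $\eps$. We write $|x|$
for the length of $x$, $xi$ for $x$ followed by the letter $i$, and $x*y$ for
concatenation. The word $x\times y$ consists of $|y|$ copies of $x$. The word
$x\monus y$ is $x$ without its last $|y|$ letters, and is $\eps$ if
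$|y|\geq|x|$. Words of the form $1^k$ are called {\em tally words}.

The finite types are built from $0$ by $\to$. The functionals of type $0$ are
the words, and those of type $\sigma\to\tau$ are all maps from functionals of
type $\sigma$ to functionals of type $\tau$. The type $0$ has level $0$, and
the level of $\sigma\to\tau$ is the larger of ${\rm level}(\sigma)+1$ and
${\rm level}(\tau)$. As usual, ``a type $n$ functional'' refers to the level.
We abbreviate $0\to0$ by $1$, $0\to0\to0$ by $1'$, and $1\to0$ by $2$, and we
write $t(u,v)$ for $(tu)v$.

\begin{definition}{\sl
The terms of $\PVo$ are the simply typed $\lambda$-terms with a constant for
each polynomial time function on words and a constant $\Rec$ for limited
recursion on notation:
\begin{align*}
\Rec(a,h,k,\eps)&=a,\\
\Rec(a,h,k,xi)&=h(xi,\Rec(a,h,k,x))\mbox{ truncated to at most $|k(xi)|$ letters.}
\end{align*}
A functional is {\it basic feasible} if it is the value of a closed term of
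$\PVo$.}
\end{definition}

At type 2 this is Mehlhorn's class (\cite{Me}). Kapron and Cook (\cite{KC})
identified it with the class of functionals computable in time bounded by a
second order polynomial in the {\em norms}
\[
|h|(n)=\max_{|y|\leq n}|h(y)|
\]
of the input functions. The norm itself is not basic feasible. Ignjatovic and
Sharma (\cite{IS}) sharpened this characterization by working in a second
order bounded arithmetic. Above type 2 the picture is less settled. Seth
(\cite{Se}) gave a machine model, while examples of Royer (\cite{Ro}, see also
\cite{IKR}) cast doubt on whether $\PVo$ exhausts polynomial time at type 3.

We now define our functional. For $h$ of type $1$, let $\mu(h,c)$ be the result
of searching the tally words for $|c|$ steps:
\begin{equation}\label{mu}
\mu(h,\eps)=\eps,\qquad
\mu(h,ci)=\begin{cases}\mu(h,c)1&\mbox{if }h(\mu(h,c))=\eps,\\
\mu(h,c)&\mbox{otherwise.}\end{cases}
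\end{equation}
Thus $\mu(h,c)$ is the shortest tally word $u$ with $|u|\leq|c|$ and
$h(u)\neq\eps$, and is $1^{|c|}$ if there is none.

\begin{definition}\label{psi}{\sl
Let $F$ be of type $2$, let $f,e$ be of type $1'$, and let $z$ be a word.
Write $[w]$ for the last $|z|$ letters of $z*w$. Put
\begin{align}
\nu(a,y)&=f\bigl(a,\mu(f(a),e(a,[y]))\bigr),\label{nu}\\
R(a,\eps)&=a,\qquad R(a,xi)=[F(G(a,x))],\label{R}\\
G(a,x,y)&=\begin{cases}a&\mbox{if }\nu(a,y)=\eps,\\
R([\nu(a,y)],x)&\mbox{otherwise.}\end{cases}\label{G}
\end{align}
The functional $\Psi$ of type $\rho=2\to1'\to1'\to0\to0$ is given by
\[
\Psi(F,f,e,z)=R(z,z).
\]}
\end{definition}

One should think of $f(a)$ as hiding a successor of the word $a$ far out among
the tally words, and of $e(a,[y])$ as a clock which may or may not be long
enough to reach it. We call $y$ a {\em witnessing point} for $a$ if
$\nu(a,y)\neq\eps$. All witnessing points for $a$ give the same value of
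$\nu(a,y)$. Note that $[w]$ always has length $|z|$, that $[w]=w$ if
$|w|=|z|$, and that $[\eps]=z$.

\Stated{Theorem (\ref{lower})}{For every basic feasible functional $T$ of type
$\rho$ there are basic feasible $F,f,e$ and a word $z$ such that
$T(F,f,e,z)\neq\Psi(F,f,e,z)$.}

\subsection{Formal Theories of Operations and Words}

Strahm's theory $\PT$ (\cite{St03}) speaks about an untyped universe with a
partial application and a predicate $\W$ for the words. It is formulated in the
classical logic of partial terms. The atomic formulas are $t\dfd$ (``$t$ is
defined''), $s=t$ and $t\in\W$. They are {\em strict}: an atomic formula
implies that all its subterms are defined. The formula $s\simeq t$ abbreviates
$(s\dfd\vee t\dfd)\to s=t$. The basic axioms provide
\begin{itemize}
\item the combinators $\mathsf{k}$ and $\mathsf{s}$ of a partial combinatory
algebra;
\item pairing, with $\pr_0(\pr(x,y))=x$ and $\pr_1(\pr(x,y))=y$;
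\item definition by cases: for $a,b\in\W$, the term $\mathsf{d}_\W(x,y,a,b)$
equals $x$ if $a=b$ and $y$ if $a\neq b$;
\item the empty word, the successors, the predecessor, $*$, $\times$ and a few
other simple operations on $\W$, with their defining properties.
\end{itemize}
A formula is {\em positive} if it is built from atomic formulas by
$\wedge,\vee,\forall,\exists$. The bounded quantifier $(\exists v\leq t)$ ranges
over the $v\in\W$ with $|v|\leq|t|$. A $\Sigma^b_\W$ formula has the form
$A(x)\equiv(\exists v\leq k(x))B$, where $B$ is positive, does not contain
$\W$, and may contain parameters. For such formulas $\PT$ has the induction
schema
\[
(\forall x\in\W)\,k(x)\in\W\ \wedge\ A(\eps)\ \wedge\
(\forall x\in\W)(A(x)\to A(x0)\wedge A(x1))\ \to\ (\forall x\in\W)A(x).
\]
Two axioms which are often added to $\PT$ are
\[
({\rm Tot})\quad\forall x\forall y\;x(y)\dfd,\qquad\qquad
({\rm Ext})\quad\forall g\forall h\,(\forall x\;g(x)\simeq h(x)\to g=h).
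\]

The finite types can be defined in $\PT$ in two ways, intensionally and
extensionally:
\begin{align*}
t\in\IT_0&\equiv t\in\W,&
t\in\IT_{\sigma\to\tau}&\equiv\forall u\,(u\in\IT_\sigma\to t(u)\in\IT_\tau),\\
s=_0t&\equiv s\in\W\wedge s=t,&
s=_{\sigma\to\tau}t&\equiv\forall u\forall v\,(u=_\sigma v\to s(u)=_\tau t(v)).
\end{align*}

A model of $\PT$ is {\em standard} if $\W$ consists of the values of the
numerals. In such a model the value of a numeral {\em represents} the
corresponding word. An element $\hat H$ represents a functional $H$ of type
$\sigma\to\tau$ if $\hat H(\hat u)$ is defined and represents $H(u)$ whenever
$\hat u$ represents $u$. A closed term {\em defines} $H$ if it represents $H$
in every standard model.

\begin{definition}{\sl
A functional $H$ of type $\sigma$ is {\it provably total} in a theory if it is
defined by a closed term $t$ for which the theory proves $t\in\IT_\sigma$. It is
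{\it extensionally provably total} if it is defined by a closed term $t$ for
which the theory proves $t=_\sigma t$.}
\end{definition}

\subsection{Proof Theoretic Characterization}

The following two results are due to Strahm.

\Stated{Theorem {\rm (Strahm, \cite{St03})}}{The system $\PVo$ is contained in
$\PT$. In particular, every basic feasible functional is provably total in
$\PT$.}

\Stated{Theorem {\rm (Strahm, \cite{St04})}}{Every type 2 functional which is
provably total in $\PT$ is basic feasible.}

As pointed out in \cite{St10}, it follows from Cantini's work \cite{Ca} that the
second theorem holds in all finite types if $\PT$ is based on intuitionistic
logic. This led to the following conjecture, which to our knowledge has
remained open.

\Stated{Conjecture {\rm (Strahm, \cite{St10})}}{In every finite type, the
provably total functionals of the classical theory $\PT$ are exactly the basic
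feasible ones.}

We show that it fails at the first level not covered by Strahm's theorem.

\Stated{Theorem (\ref{main})}{The type 3 functional $\Psi$ is provably total and
extensionally provably total in $\PT$, but it is not basic feasible.}

The refutation does not depend on how provable totality is defined above type
2. One term serves for both type structures and for all standard models, and
Theorem~\ref{lower} separates it from $\PVo$ using only arguments given by
closed terms. Nor is the failure a matter of growth: the value of $\Psi$ always
has length $|z|$, and there is a counterexample with values in $\{0,1\}$
(Corollary~\ref{cor}). With either of the two additional axioms the growth rate
fails as well.

\Stated{Theorem (\ref{tot})}{There is a type 3 functional which is provably total
in $\PT+({\rm Tot})$ and in $\PT+({\rm Ext})$, is extensionally provably total
in $\PT$, and is not definable in G\"odel's $T$.}

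We do not determine which type 3 functionals are provably total in $\PT$.

\subsection{Proof Techniques}

If the norm of $e$ were available, $\Psi$ would be easy to compute. Let $n=|z|$,
and let $c$ be at least as long as every $e(a,y)$ with $|a|=|y|=n$. One first
computes a path $a_0=z$, $a_{j+1}=[f(a_j,\mu(f(a_j),c))]$. One then goes back
along it, putting $v_n=a_n$ and
\[
v_j=[F(\lambda y.\ \mbox{if $\nu(a_j,y)=\eps$ then $a_j$ else $v_{j+1}$})].
\]
The result $v_0$ is $\Psi(F,f,e,z)$. This takes two limited recursions and no
nested calls of $F$.

Ignjatovic and Sharma \cite{IS} observed that a proof need not
have the norm. The inequality $|u|\leq|h|(n)$ says that there is a point $y$ with
$|y|\leq n$ and $|u|\leq|h(y)|$. Such existential statements can be handled by
a weak induction, and the points can be collected as the argument proceeds. In
\cite{IS} this turns proofs which use non-feasible bounds into feasible
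programs of type 2. Witnessing points play a similar role for $\Psi$. At each
$a_j$ either there is a witnessing point, and the path can be extended, or there
is none, and then $G(a_j,x)$ is a constant function. Thus $\PT$ can do without
$c$.

Two further devices are needed to stay within $\Sigma^b_\W$ induction. The
successor of $a_j$ is named by an unbounded search, which occurs in the proof
but not in the term for $\Psi$. The statement that all steps of the path are
correct is packed, by pairing, into a single equation.

A term of $\PVo$, on the other hand, can be handed a hidden witnessing point
only as the bound variable $y$ in a subterm $F(\lambda y.N)$, and the nesting of
such subterms is fixed. This limitation of $\PVo$ is familiar from
\cite{Se,IKR}. We exploit it by a random oracle argument of a standard kind. As
in \cite{IS}, we compare a run with the run in which the input functions are set
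to a default value outside the points already known.

Theorem~\ref{tot} combines two classical arguments. One is Howard's observation
that a witness to extensionality cannot be majorized (\cite{Ho}). The other is
the fixed point argument of Scott's theorem (see \cite{Ba}, Section 6.6).

\section{Terms of bounded rank}

Let $T$ be a closed term of $\PVo$ of type $\rho$, and let $F,f,e,z$ be variables.
All constants and free variables of $T(F,f,e,z)$ have level at most 2. Hence in
its long $\beta\eta$-normal form all bound variables have type $0$, and this
normal form is generated by the grammar
\begin{align*}
M::={}&x\ \mid\ \mathsf{c}(M_1,\ldots,M_l)\ \mid\ f(M_1,M_2)\ \mid\ e(M_1,M_2)\\
&\mid\ \Rec(M_1,\lambda uv.M_2,\lambda u.M_3,M_4)\ \mid\ F(\lambda y.M_1).
\end{align*}
Here $x,u,v,y$ are variables of type $0$, and $\mathsf{c}$ is a constant for a
polynomial time function. The {\em rank} of $M$ is the largest number of nested
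occurrences of $F$ in $M$.

An {\em environment} assigns words to variables of type $0$. A {\em run} of $M$ in
an environment is its evaluation in the obvious order. Arguments of type $0$ are
evaluated first, and $\Rec$ is executed as a loop over the prefixes of its last
argument. A run makes {\em queries} to $f$ and to $e$. When it reaches a subterm
$F(\lambda y.N)$ in an environment $\eta$, it makes the {\em call} $(N,\eta)$ and
receives a word as the answer. The evaluation of $N$ is not part of the run. A
run is determined by the answers it receives.

Given functionals $F,f,e$, the {\em true run} is the one in which queries are
answered by $f$ and $e$, and the call $(N,\eta)$ is answered by the value of
$F(\lambda y.N)$ in $\eta$. The true run returns the value of $M$.

\begin{lemma}\label{bound}
For every $M$ there is a polynomial $q$ with the following property. If the words
in the environment and all answers in a run of $M$ have length at most $\ell$,
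then the run makes at most $q(\ell)$ queries and calls, and every word occurring
in it has length at most $q(\ell)$.
\end{lemma}

\PF We use induction on $M$. All cases except $\Rec$ follow by adding and
composing polynomials. Consider $\Rec(M_1,\lambda uv.M_2,\lambda u.M_3,M_4)$, and
let $q_i$ be a nondecreasing polynomial for $M_i$. The loop has at most
$q_4(\ell)$ rounds, and in each of them $|u|\leq q_4(\ell)$. The term $M_3$ does
not depend on $v$, so every value of $v$ has length at most
$\ell'=q_1(\ell)+q_3(\ell+q_4(\ell))$. Each round therefore consists of a run of
$M_3$ and a run of $M_2$, in environments bounded by $\ell+q_4(\ell)+\ell'$.
\QED

We next describe the inputs on which a term of rank $r$ will fail. Let
$r<n<k_0<\cdots<k_r$, and let $a_0,\ldots,a_{r+1},y_0,\ldots,y_r$ be words of
length $n$. For $j\leq r+1$ define $e_j$ and $f_j$ by
\[
e_j(a_i,y_i)=1^{k_i},\qquad f_j(a_i,1^{k_i})=a_{i+1}\qquad(0\leq i<j),
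\]
with value $\eps$ at all other arguments. If two clauses conflict, the one with
the smaller $i$ applies. Put $e=e_{r+1}$, $f=f_{r+1}$, and
\begin{equation}\label{F}
F(g)=\begin{cases}a_{r+1}&\mbox{if $g(y_i)=a_{r+1}$ for some $i\leq r$,}\\
\eps&\mbox{otherwise.}\end{cases}
\end{equation}
The functions $e$ and $f$ are given by finite tables, and $F$ evaluates its
argument at $r+1$ fixed points. So all three are basic feasible.

\begin{lemma}\label{value}
If $a_0,\ldots,a_{r+1}$ are distinct, then $\Psi(F,f,e,a_0)=a_{r+1}$.
\end{lemma}

\PF Let $z=a_0$. We show by downward induction on $j$ that $R(a_j,x)=a_{r+1}$
whenever $|x|\geq r+1-j$.

Let $j=r+1$. The function $f(a_{r+1})$ is constantly $\eps$, so $G(a_{r+1},x)$
is constantly $a_{r+1}$. The claim follows from (\ref{R}) and (\ref{F}).

Let $j\leq r$. Then $e(a_j,[y_j])=1^{k_j}$, and $1^{k_j}$ is the only word at
which $f(a_j)$ is not $\eps$. Hence $\nu(a_j,y_j)=a_{j+1}$. If
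$|xi|\geq r+1-j$, the induction hypothesis gives
$G(a_j,x,y_j)=R(a_{j+1},x)=a_{r+1}$, and so $R(a_j,xi)=a_{r+1}$.

Since $|z|=n\geq r+1$, we obtain $R(z,z)=a_{r+1}$.
\QED

\begin{theorem}\label{lower}
For every basic feasible functional $T$ of type $\rho$ there are basic feasible
$F,f,e$ and a word $z$ such that $T(F,f,e,z)\neq\Psi(F,f,e,z)$.
\end{theorem}

\PF Let $M$ be the normal form of $T(F,f,e,z)$ and let $r$ be its rank. Choose a
nondecreasing polynomial $q$ with $q(\ell)\geq\ell$ which satisfies
Lemma~\ref{bound} for all subterms of $M$ of type $0$. Let $Q$ be the
$(r+1)$-fold iterate of $q$. For $n>r$ put
\[
k_{-1}=n,\qquad k_j=Q(k_{j-1})+1\quad(0\leq j\leq r),\qquad K=k_r.
\]
Then $K$ is a polynomial in $n$. Let $z=a_0=0^n$, and choose
$a_1,\ldots,a_{r+1}$ and $y_0,\ldots,y_r$ independently and uniformly from
$\{0,1\}^n$. Define $e_j,f_j,e,f,F$ as above.

An {\em address} is a sequence $\alpha=(p_1,i_1)\ldots(p_d,i_d)$ with $d\leq r$,
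$1\leq p_l\leq K$ and $0\leq i_l\leq r$. Let $I(\alpha)=\{i_1,\ldots,i_d\}$, and
let $j(\alpha)$ be the least natural number not in $I(\alpha)$. Since $d\leq r$,
we have $j(\alpha)\leq r$. Also, $j(\alpha)$ does not decrease when $\alpha$ is
extended.

We attach {\em trial runs} to some of the addresses. In the trial run at $\alpha$,
queries are answered by $e_{j(\alpha)}$ and $f_{j(\alpha)}$, and every call is
answered by $\eps$.
\begin{itemize}
\item The trial run at the empty address is a run of $M$ with $z=0^n$.
\item Suppose that the $p$-th call of the trial run at $\alpha$ is $(N,\eta)$, and
let $i\leq r$. The trial run at $\alpha(p,i)$ is a run of $N$ in the environment
$\eta$ extended by $y:=y_i$.
\end{itemize}
The term run at an address of length $d$ has rank at most $r-d$, so trial runs at
addresses of length $r$ make no calls. For an address $\alpha$ with $j=j(\alpha)$
we make two observations.

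\begin{enumerate}
\item[(a)] All answers in the trial runs at $\alpha$ and at its initial segments
have length at most $k_{j-1}$, and so do $z$ and the $y_i$. Apply
Lemma~\ref{bound} once for each of these at most $r+1$ runs. It shows that the
trial run at $\alpha$ makes at most $Q(k_{j-1})$ queries and calls, and that all
its words have length at most $Q(k_{j-1})<k_j$. In particular it makes fewer than
$K$ calls, and it never queries $f$ at $(a_i,1^{k_i})$ with $i\geq j$.

\item[(b)] The functions $e_{j'}$ and $f_{j'}$ with $j'\leq j$ depend only on
$a_1,\ldots,a_j$ and $y_0,\ldots,y_{j-1}$, and $0,\ldots,j-1$ belong to
$I(\alpha)$. So the trial run at $\alpha$, and whether it exists, are determined by
$a_1,\ldots,a_j$ and the $y_i$ with $i\in I(\alpha)$. They are independent of
$y_j$ and of $a_{j+1},\ldots,a_{r+1}$.
\end{enumerate}

Call $\alpha$ {\em bad} if the trial run at $\alpha$ exists and either returns
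$a_{r+1}$ or queries $e$ at some $(a_i,y_i)$ with $j\leq i\leq r$. Fix the words
which determine the run. By (b), it returns $a_{r+1}$ with probability at most
$2^{-n}$. A given query equals $(a_i,y_i)$ with probability at most $2^{-n}$: for
$i=j$ because $y_j$ is still uniform, and for $i>j$ because $a_i$ is. Hence
$\alpha$ is bad with probability at most $((r+1)K+1)2^{-n}$.

There are at most $(r+1)((r+1)K)^r$ addresses, and this is a polynomial in $n$.
The probability that two of the $a_i$ coincide is at most $(r+2)^22^{-n}$. So for
large $n$ we can fix a choice for which the $a_i$ are distinct and no address is
bad.

\medskip\noindent{\bf Claim:}~~For this choice, every trial run is a true run for
$F,f,e$.\medskip

We use downward induction on the length of $\alpha$. Let $j=j(\alpha)$. The
function $f$ differs from $f_j$ only at pairs $(a_i,1^{k_i})$ with $i\geq j$, and
these are not queried, by (a). The function $e$ differs from $e_j$ only at pairs
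$(a_i,y_i)$ with $i\geq j$, and these are not queried, because $\alpha$ is not bad.
So all queries receive their true answers.

Let $(N,\eta)$ be the $p$-th call, and let $g$ be the value of $\lambda y.N$ in
$\eta$. By the induction hypothesis, the trial run at $\alpha(p,i)$ returns
$g(y_i)$. Since $\alpha(p,i)$ is not bad, $g(y_i)\neq a_{r+1}$. This holds for all
$i\leq r$, so $F(g)=\eps$, which is the answer that the trial run received. This
proves the claim.

The empty address is not bad, so $T(F,f,e,z)\neq a_{r+1}$. By Lemma~\ref{value},
$\Psi(F,f,e,z)=a_{r+1}$.
\QED

The proof uses nothing about the constants $\mathsf{c}$ except their polynomial
growth. So the theorem remains true if $\PVo$ is given constants for all functions
on words of polynomial growth, computable or not.

\section{Provable totality in applicative theories}

We use the following facts from \cite{St03}. The theory $\PT$ has
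$\lambda$-abstraction and the recursion theorem: for any term $t$ in the variables
$w,x_1,\ldots,x_l$ there is a closed term $w$ for which $\PT$ proves
$w(x_1,\ldots,x_{l-1})\dfd$ and $w(x_1,\ldots,x_l)\simeq t$. Definitions by cases
on an equation between words are formed from $\mathsf{d}_\W$ with both branches
delayed by a dummy abstraction, so that only the selected branch has to be defined.
Since $\PT$ contains $\PVo$, it has terms for $\monus$ and $[\,\cdot\,]$ and proves
their elementary properties. We need in particular that, for words $s,w,z$,
\begin{equation}\label{blocks}
|[w]|=|z|,\qquad [\eps]=z,\qquad [s*[w]]=[w],\qquad (s*[w])\monus z=s.
\end{equation}
Induction for an equation is a case of $\Sigma^b_\W$ induction, with a dummy
quantifier.

By the recursion theorem there are closed terms $\mu,\nu,R,G$ which satisfy
(\ref{mu})--(\ref{G}), with $\simeq$ in place of $=$, whenever the terms tested in
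the case distinctions are words. The parameters $F,f,e,z$ are passed as additional
arguments, which we suppress. The term $G(a,x)$ lacks its last argument, and is
therefore always defined. Put
\[
\psi=\lambda Ffez.R(z,z).
\]

\begin{lemma}\label{defines}
The term $\psi$ defines $\Psi$.
\end{lemma}

\PF Fix a standard model and elements representing $F,f,e$. By induction on $|c|$,
the term $\mu$ represents the functional $\mu$. Hence the term $\nu$ represents the
function $\nu$. Now use induction on $|x|$, for all $a$ simultaneously. If the terms
$R(a,x)$ have the right values, then $G(a,x)$ represents the function of the same
name. Then $F(G(a,x))$ and $R(a,xi)$ have the right values as well.
\QED

Let $S$ be a closed term for unbounded search:
\[
S(h,u)\simeq\begin{cases}S(h,u1)&\mbox{if }h(u)=\eps,\\ u&\mbox{otherwise.}\end{cases}
\]

\begin{lemma}\label{search}
$\PT$ proves the following. If $h\in\IT_1$ and $c\in\W$, then $\mu(h,c)\in\W$. If
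moreover $h(\mu(h,c))\neq\eps$, then $S(h,\eps)=\mu(h,c)$.
\end{lemma}

\PF The first part follows by induction on $c$ in $(\exists u\leq c)\,\mu(h,c)=u$.
For the second part let $u=\mu(h,c)$. We prove
\[
S(h,\mu(h,c\monus w))=u
\]
by induction on $w$. For $w=\eps$ this holds because $h(u)\neq\eps$. Assume it for
$w$. If $c\monus w=\eps$, then $c\monus wi=\eps$ and there is nothing to prove.
Otherwise $c\monus w=dj$, where $d=c\monus wi$ and $j$ is a letter. If
$h(\mu(h,d))\neq\eps$, then $\mu(h,d)=\mu(h,dj)$. If $h(\mu(h,d))=\eps$, then
$S(h,\mu(h,d))\simeq S(h,\mu(h,d)1)$ and $\mu(h,d)1=\mu(h,dj)$. In both cases
$S(h,\mu(h,d))=u$. Finally take $w=c$.
\QED

In the next three lemmas we argue in $\PT$, under the assumptions
\begin{equation}\label{hyp}
F\in\IT_2,\qquad f,e\in\IT_{1'},\qquad z\in\W.
\end{equation}
The variables $a,s,v,w,x,y$ range over $\W$. Let $N(a)$ be the term
$[f(a,S(f(a),\eps))]$. It need not be defined. By Lemma~\ref{search} we have
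$\nu(a,y)\in\W$ and
\begin{equation}\label{canon}
\nu(a,y)\neq\eps\ \to\ N(a)=[\nu(a,y)].
\end{equation}
Thus $N(a)$ names the successor of $a$ without mentioning a witnessing point.

We code a path $z,a_1,\ldots,a_l$ by the word $s=a_1*\cdots*a_l$. Its last element
is $[s]$, and removing that element leaves $s\monus z$. Choose terms $U,V$ with
\begin{align*}
U(\eps,s)&=s,& U(xi,s)&\simeq\pr\bigl(U(x,s\monus z),N([s\monus z])\bigr),\\
V(\eps,s)&=\eps,& V(xi,s)&\simeq\pr\bigl(V(x,s\monus z),[s]\bigr),
\end{align*}
and define
\begin{align*}
\Path(x,s)&\equiv U(x,s)=V(x,s),\\
\Done(x,s)&\equiv(\exists v\leq z)\,R([s],z\monus x)=v.
\end{align*}
The first formula is a single equation, so it may occur in the matrix of a
$\Sigma^b_\W$ formula. Our goal is $\Done(\eps,\eps)$, which says that $R(z,z)$ is
a word of length at most $|z|$.

\begin{lemma}\label{path}
$\Path(\eps,s)$ holds if and only if $s=\eps$, and
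\[
\Path(xi,s)\ \leftrightarrow\ \Path(x,s\monus z)\wedge N([s\monus z])=[s].
\]
\end{lemma}

\PF The first statement is immediate. In the second, the direction from right to
left holds because pairs are always defined. Conversely, suppose that the two pairs
are equal. By strictness all four components are defined, and applying $\pr_0$ and
$\pr_1$ gives the two equations.
\QED

\begin{lemma}\label{step}
Let $i$ be a letter. Suppose that $R([\nu([s],y)],z\monus xi)\in\W$ for every
witnessing point $y$ for $[s]$. Then $\Done(x,s)$.
\end{lemma}

\PF If $z\monus x=\eps$, then $R([s],z\monus x)=[s]$. Otherwise $z\monus x$ is
$z\monus xi$ followed by one letter. By (\ref{G}) and the hypothesis,
$G([s],z\monus xi,y)\in\W$ for all $y\in\W$. So $G([s],z\monus xi)\in\IT_1$, and $F$
maps it to a word $w$. Hence $R([s],z\monus x)=[w]$. In both cases the value is a
word of length $|z|$.
\QED

The next lemma carries definedness back along a path.

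\begin{lemma}\label{back}
If $\Path(x,s)$ and $\Done(x,s)$, then $\Done(\eps,\eps)$.
\end{lemma}

\PF Put $x_w=x\monus w$ and $s_w=s\monus(z\times w)$, so that
$s_{wi}=s_w\monus z$. We apply induction on $w$ to the $\Sigma^b_\W$ formula
\[
C(w)\equiv(\exists v\leq z)\bigl(\Path(x_w,s_w)\wedge R([s_w],z\monus x_w)=v\bigr).
\]
The formula $C(\eps)$ is the hypothesis of the lemma. Assume $C(w)$.

If $x_w=\eps$, then $s_w=\eps$ by Lemma~\ref{path}. Hence $x_{wi}=x_w$ and
$s_{wi}=s_w$, and $C(wi)$ follows.

Otherwise $x_w=x_{wi}j$ for a letter $j$. By Lemma~\ref{path} we have
$\Path(x_{wi},s_{wi})$ and $N([s_{wi}])=[s_w]$. Let $y$ be any witnessing point for
$[s_{wi}]$. By (\ref{canon}), $[\nu([s_{wi}],y)]=[s_w]$, and $C(w)$ gives
$R([s_w],z\monus x_{wi}j)\in\W$. So Lemma~\ref{step} yields $\Done(x_{wi},s_{wi})$,
and $C(wi)$ follows.

Thus $C(x)$ holds. Since $x_x=\eps$, Lemma~\ref{path} gives $s_x=\eps$, and we have
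$\Done(\eps,\eps)$.
\QED

We are now ready for the main theorems.

\begin{theorem}\label{main}
The type 3 functional $\Psi$ is provably total and extensionally provably total in
$\PT$, but it is not basic feasible.
\end{theorem}

\PF By Theorem~\ref{lower} and Lemma~\ref{defines}, it remains to show that $\PT$
proves $\psi\in\IT_\rho$ and $\psi=_\rho\psi$.

Assume (\ref{hyp}). We apply induction on $x$ to the $\Sigma^b_\W$ formula
\[
E(x)\equiv(\exists s\leq z\times x1)\bigl(\Path(x,s)\vee R(z,z)=s\bigr).
\]
The bound has length $|z|(|x|+1)$. The formula $E(\eps)$ holds with $s=\eps$. Assume
that $s$ is a witness for $E(x)$. If $R(z,z)=s$, then $s$ is also a witness for
$E(xi)$. So suppose that $\Path(x,s)$. By the law of excluded middle, either there
is a witnessing point for $[s]$ or there is none.

If $y$ is a witnessing point, let $s'=s*[\nu([s],y)]$. By (\ref{blocks}) and
(\ref{canon}) we have $s'\monus z=s$ and $[s']=N([s])$. So $\Path(xi,s')$ by
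Lemma~\ref{path}. Since $|s'|=|s|+|z|$, the word $s'$ is a witness for $E(xi)$.

If there is no witnessing point, the hypothesis of Lemma~\ref{step} holds vacuously,
and so $\Done(x,s)$. By Lemma~\ref{back}, $R(z,z)$ is a word of length at most $|z|$.
This word is a witness for $E(xi)$.

We conclude $E(z)$. If its second disjunct holds, then $R(z,z)\in\W$. Otherwise
$\Path(z,s)$ for some $s$. Since $z\monus z=\eps$ and $R([s],\eps)=[s]$, we also have
$\Done(z,s)$, and Lemma~\ref{back} again gives $R(z,z)\in\W$. Thus $\PT$ proves
$\psi\in\IT_\rho$.

For the extensional statement, assume $F=_2F'$, $f=_{1'}f'$, $e=_{1'}e'$ and
$z\in\W$. Then $f,e,f',e'\in\IT_{1'}$. Let primes mark the terms with the primed
parameters. Induction on $c$ gives $\mu(f(a),c)=\mu(f'(a),c)$, so $\nu$ and $\nu'$
agree on words. Now repeat Lemmas~\ref{step} and~\ref{back} and the argument above,
leaving $\Path$ unchanged and making two replacements:
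\begin{itemize}
\item each equation $R(a,x)=v$ in $\Done$, $C$ and $E$ becomes
$R(a,x)=v\wedge R'(a,x)=v$;
\item each statement $R(a,x)\in\W$ becomes $R(a,x)=_0R'(a,x)$.
\end{itemize}
The induction formulas are still $\Sigma^b_\W$. The assumption on $F$ was used only
in Lemma~\ref{step}. There we now obtain $G([s],z\monus xi)=_1G'([s],z\monus xi)$,
so $F$ and $F'$ map these two operations to the same word. The conclusion is
$R(z,z)=_0R'(z,z)$, as required.
\QED

Apart from decidable case distinctions on words, excluded middle was used only for
the existence of a witnessing point.

\begin{corollary}\label{cor}
{\rm(i)} There is a type 3 functional with values in $\{0,1\}$ which is provably
total in $\PT$ and is not basic feasible.

{\rm(ii)} Every type 2 functional definable in $\PVo$ with an additional constant for
$\Psi$ is basic feasible.
\end{corollary}

\PF (i) Let $\beta(F,f,e,z,u)$ be letter number $|u|+1$ of $\Psi(F,f,e,z)$, or $0$ if
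there is no such letter. It is a polynomial time function of $\Psi(F,f,e,z)$ and $u$,
so it is provably total. Since the value of $\Psi$ has length $|z|$, it can be
recovered from $\beta$ by one limited recursion. So $\beta$ is not basic feasible.

(ii) Such a functional has the form $T(\Psi)$ for a closed term $T$ of $\PVo$. Let
$t$ be the translation of $T$ into $\PT$. Then $t(\psi)$ defines the functional and
provably has its type. Strahm's theorem from \cite{St04} now applies.
\QED

\begin{theorem}\label{tot}
There is a type 3 functional which is provably total in $\PT+({\rm Tot})$ and in
$\PT+({\rm Ext})$, is extensionally provably total in $\PT$, and is not definable in
G\"odel's $T$.
\end{theorem}

\PF For $h$ of type $1$ and $b\in\{0,1\}$, let $g_b(y)=b$ if $h(\mu(h,y))\neq\eps$,
and $g_b(y)=\eps$ otherwise. For $F$ of type $2$ put
\[
\Theta(F,h)=\begin{cases}\eps&\mbox{if }F(g_0)=F(g_1),\\
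\mbox{the shortest tally word $u$ with $h(u)\neq\eps$}&\mbox{otherwise.}\end{cases}
\]
In the second case $g_0\neq g_1$, so such a word exists.

By Howard's theorem \cite{Ho}, every closed term of G\"odel's $T$ has a hereditary
majorant. Hence its values are bounded on all $F$ and $h$ which take only values of
length at most $1$. Let $h_k(u)=1$ if $u=1^k$, and $h_k(u)=\eps$ otherwise. Let
$F_k(g)=1$ if $g(1^k)=1$, and $F_k(g)=0$ otherwise. Then $\Theta(F_k,h_k)=1^k$ for
every $k$. So $\Theta$ is not definable in $T$.

Choose a closed term $H$ with $H(h,c)\dfd$ and
\[
H(h,c,y)\simeq\begin{cases}\eps&\mbox{if }h(\mu(h,y))=\eps,\\
c(\eps)&\mbox{otherwise.}\end{cases}
\]
Write $c_b$ for $\mathsf{k}(b)$ and $D(c)$ for $F(H(h,c))$. Then $\Theta$ is defined
by a closed term $\theta$ with
\[
\theta(F,h)\simeq\begin{cases}\eps&\mbox{if }D(c_0)=D(c_1),\\
S(h,\eps)&\mbox{otherwise.}\end{cases}
\]
Argue in $\PT$, with $F\in\IT_2$ and $h\in\IT_1$. Both $H(h,c_0)$ and $H(h,c_1)$
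belong to $\IT_1$, so $D(c_0)$ and $D(c_1)$ are words. By Lemma~\ref{search}, to
obtain $\theta(F,h)\in\W$ it suffices to derive a contradiction from
\begin{equation}\label{none}
D(c_0)\neq D(c_1)\quad\mbox{and}\quad(\forall y\in\W)\ h(\mu(h,y))=\eps.
\end{equation}
Under (\ref{none}), $H(h,c)\in\IT_1$ for {\em every} object $c$, so $D(c)\in\W$ for
every $c$. We claim that there is a $c$ with
\begin{equation}\label{diag}
D(c)=D(c_0)\to c=c_1,\qquad\qquad D(c)\neq D(c_0)\to c=c_0.
\end{equation}
With (Tot), take $c=w(w)$, where
$w=\lambda v.\,\mathsf{d}_\W(c_1,c_0,D(v(v)),D(c_0))$. With (Ext), the recursion
theorem gives a $c$ such that $c(u)\simeq\mathsf{d}_\W(1,0,D(c),D(c_0))$ for all $u$.
Then $c$ agrees everywhere with $c_1$ in the first case of (\ref{diag}) and with
$c_0$ in the second, and (Ext) gives the required equation. The first case of
(\ref{diag}) yields $D(c_1)=D(c_0)$, and the second yields $D(c)=D(c_0)$. Both are
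contradictory.

Finally, argue in $\PT$ alone, with $F=_2F'$ and $h=_1h'$. By induction $\mu(h,y)$ and
$\mu(h',y)$ agree for $y\in\W$, so $H(h,c_b)=_1H(h',c_b)$. Hence $\theta(F,h)$ and
$\theta(F',h')$ select the same case, and in the first case both are $\eps$. Under
(\ref{none}) we would also have $H(h,c_0)=_1H(h',c_1)$, and therefore
$D(c_0)=F'(H(h',c_1))=D(c_1)$. So in the second case there is a $y\in\W$ with
$h(\mu(h,y))\neq\eps$. By Lemma~\ref{search}, both terms then equal the word
$\mu(h,y)$.
\QED

\section{The Bibliography}

\begingroup
\renewcommand{\section}[2]{}
\endgroup

\end{document}
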